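\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\dive}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ty}{\tilde y}

\title{The critical radius for superlensing using complementary media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine which part of its core a lens made of complementary media can magnify. For the standard shell $B_{r_2}\setminus B_{r_1}$, Nguyen proved that every object in $B_{r_0}$ is magnified if $r_0\le\sqrt{r_1^3/r_2}$. We show that this condition is also necessary, in every dimension and at every frequency. Each point of the core beyond this radius has a neighborhood, independent of the loss, in which objects are cloaked. Up to this radius we prove strong convergence, find the optimal exponent of the rate, and allow sources and observers to come closer to the lens. We also show that a connected object of any size is magnified if it meets the critical ball and its contrast has one sign near its boundary. In the two dimensional quasistatic regime, we identify the limit for finite families of smooth inclusions with contrast of one sign: each inclusion is either magnified or cloaked, and an extremal subharmonic function decides which.
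\end{abstract}

\section{Introduction}

The use of negative index materials as lenses goes back to Veselago \cite{Veselago}. Nicorovici, McPhedran, and Milton \cite{NMM} discovered that, in the two dimensional quasistatic regime, a shell with coefficient $-1$ magnifies its core. Lenses at finite frequency were proposed by Pendry \cite{Pendry} and by Ramakrishna and Pendry \cite{RP}; see \cite{MM} for a review. The first proof of magnification for arbitrary inhomogeneous objects is due to Nguyen \cite{Ng-Superlensing}. Besides the negative shell, his lens has a positive layer which keeps the object at a prescribed distance from the shell. He left open whether this layer is needed.

\medskip
In this paper we prove that the thickness chosen in \cite{Ng-Superlensing} is exactly the smallest one which works for all objects, and we describe what happens when the layer is thinner.

\medskip
We first recall the construction. Let $d\ge2$, $k\ge0$, $0<r_0\le r_1<r_2$, and $\alpha>1$. We write $B(x,r)$ for the open ball of center $x$ and radius $r$, and $B_r=B(0,r)$. Set
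\[
m=(r_2/r_1)^\alpha,\qquad r_3=mr_1,\qquad r_*=mr_0,\qquad r_c=\sqrt{r_2r_3},\qquad S=B_{r_3}\setminus\bar B_{r_2}.
\]
The reflection $F(x)=r_2^\alpha x/|x|^\alpha$ maps $B_{r_2}\setminus\bar B_{r_1}$ onto $S$. The object in $B_{r_0}$ is given by a real, symmetric, bounded, uniformly elliptic matrix-valued function $a$ and a real bounded function $\sigma$. With the loss $\delta\ge0$, the medium is $(s_\delta A,s_\delta\Sigma)$, where
\begin{equation}\label{medium}
A,\Sigma=\left\{\begin{array}{cl}
F^{-1}_*I,\ F^{-1}_*1&\mbox{in }B_{r_2}\setminus B_{r_1},\\[3pt]
m^{d-2}I,\ m^d&\mbox{in }B_{r_1}\setminus B_{r_0},\\[3pt]
a,\ \sigma&\mbox{in }B_{r_0},\\[3pt]
I,\ 1&\mbox{otherwise},
\end{array}\right.
\qquad
s_\delta=\left\{\begin{array}{cl}-1+i\delta&\mbox{in }B_{r_2}\setminus B_{r_1},\\[3pt]1&\mbox{otherwise}.\end{array}\right.
\end{equation}
Here $(T_*M)\circ T=DT\,M\,DT^T/|\det DT|$ for a matrix $M$, and $(T_*h)\circ T=h/|\det DT|$ for a function $h$. The magnified object is
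\[
\hat A,\hat\Sigma=\left\{\begin{array}{cl}m^{2-d}a(x/m),\ m^{-d}\sigma(x/m)&\mbox{in }B_{r_*},\\[3pt]I,\ 1&\mbox{otherwise}.\end{array}\right.
\]
Let $\Omega$ be a smooth, bounded, connected open set containing $\bar B_{r_3}$. Given $f\in L^2(\Omega)$, we compare the solutions $u_\delta,u\in H^1_0(\Omega)$ of
\begin{equation}\label{eq-delta}
\dive(s_\delta A\nabla u_\delta)+k^2s_\delta\Sigma u_\delta=f\quad\mbox{in }\Omega
\end{equation}
and
\begin{equation}\label{eq-lim}
\dive(\hat A\nabla u)+k^2\hat\Sigma u=f\quad\mbox{in }\Omega.
\end{equation}
We assume throughout that
\begin{equation}\label{WP}
\eqref{eq-lim}\mbox{ is well-posed in }H^1_0(\Omega),
\end{equation}
which is automatic for $k=0$. Then \eqref{eq-delta} is well-posed for small $\delta>0$ (Lemma~\ref{lem-stab}). For the standard lens, $\alpha=2$, the condition $r_*\le r_c$ reads
\[
r_0\le\sqrt{r_1^3/r_2}=m^{-1/4}r_1.
\]

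The main results of \cite{Ng-Superlensing} state that $u_\delta\to u$ weakly in $H^1(\Omega\setminus B_{r_3})$ if $d=2,3$, $r_*=r_c$, $f=0$ in $B_{r_3}$, and $k^2$ is not a Dirichlet eigenvalue of $\Omega\setminus\bar B_{r_2}$. The survey \cite{Ng-Survey} adds the rate $\delta$ for $r_*=r_2$ and indicates strong convergence for $r_*<r_c$. In the other direction, Milton et al.\ \cite{MNMP} argued that an object which responds to the field must lie within the radius $\sqrt{r_1^3/r_2}$ in order to be imaged. Cloaking near the shell was proved for polarizable dipoles in \cite{MN}, and for inclusions which shrink with the loss in \cite{BS}, while the computations in \cite{BL} found only partial cloaking for bodies of fixed size. Nguyen \cite{Ng-Object,Ng-Partial} later proved that small objects of fixed size are cloaked when they are sufficiently close to the shell, so the layer cannot be removed altogether. To our knowledge, the range between $r_*=r_c$ and $r_*$ close to $r_3$ has remained open.

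\medskip
Set
\[
\rho=r_3/r_2,\qquad \theta(r)=\max\Big\{0,\frac{\ln(r/r_2)}{\ln\rho}\Big\},
\]
so that $\theta(r_2)=0$, $\theta(r_c)=1/2$, and $\theta(r_3)=1$. Our first result shows that all objects in $B_{r_0}$ are magnified if and only if $r_*\le r_c$.

\begin{theorem}\label{thm1}
Let $d\ge2$ and $k\ge0$.
\begin{enumerate}
\item[i)] Assume $r_*\le r_c$. Let $R,R'\in(r_2,r_3]$ satisfy $R,R'\ge r_*$ and $RR'\ge r_2r_3$, and let $f\in L^2(\Omega)$ vanish in $B_R$. Then $u_\delta\to u$ strongly in $H^1(\Omega\setminus B_{R'})$. Moreover, for small $\delta$,
\begin{equation}\label{rate}
\|u_\delta-u\|_{H^1(\Omega\setminus B_{R'})}\le C\delta^\gamma\|f\|_{L^2},
\end{equation}
where $C$ is independent of $\delta$ and $f$, and
\[
\gamma=\min\big\{1-2\theta(r_*),\ \theta(R)-\theta(r_*),\ \theta(R')-\theta(r_*),\ \theta(R)+\theta(R')-1\big\}\ge0.
\]
\item[ii)] Assume $r_2<r_*\le r_c$. For $R=R'=r_3$, the exponent $\gamma=1-2\theta(r_*)$ is optimal: for each $\gamma'>\gamma$ there are an object satisfying \eqref{WP} and a source $f$ vanishing in $B_{r_3}$ such that $\delta^{-\gamma'}\|u_\delta-u\|_{L^2(\Omega\setminus B_{r_3})}\to+\infty$.
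\item[iii)] Assume $r_*>r_c$. There are an object satisfying \eqref{WP} and a source $f$ vanishing in $B_{r_3}$ such that $u_\delta$ does not converge weakly to $u$ in $H^1(\Omega\setminus B_{r_3})$.
\end{enumerate}
\end{theorem}

For the lens of \cite{Ng-Superlensing}, where $r_*=r_c$, one can take $R=R'=r_*$ in i). The convergence is thus strong, and both the source and the observer may come up to the boundary of the magnified ball. No condition on the spectrum of $\Omega\setminus\bar B_{r_2}$ is needed.

\medskip
The failure in iii) is due to cloaking, which sets in immediately beyond the critical radius.

\begin{theorem}\label{thm2}
Let $d\ge2$ and $k\ge0$, and assume that $k^2$ is not a Dirichlet eigenvalue of $-\Delta$ in $\Omega$. Let $r_c<|x_0|<r_3$ and $0<\gamma<2\theta(|x_0|)-1$. There is $\eps>0$, independent of the object and of $\delta$, with the following property. If $(\hat A,\hat\Sigma)=(I,1)$ outside $B(x_0,\eps)$ and $f\in L^2(\Omega)$ vanishes in $B_{r_3}$, then, for small $\delta$,
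\[
\|u_\delta-u^0\|_{H^1(\Omega\setminus B_{r_3})}\le C\delta^\gamma\|f\|_{L^2},
\]
where $u^0\in H^1_0(\Omega)$ solves $\Delta u^0+k^2u^0=f$, and $C$ is independent of $\delta$ and $f$.
\end{theorem}

In other words, every object in $B(x_0/m,\eps/m)$ satisfying \eqref{WP} is invisible. Large objects behave differently, and they are treated in Section~\ref{sect-large}. Theorem~\ref{thm3} shows that many of them are magnified with no layer at all. Theorem~\ref{thm4} decides between magnification and cloaking for inclusions in the two dimensional quasistatic regime.

\medskip
We use the reflections of \cite{Ng-Complementary}. The function $V$ of Section~\ref{sect-refl}, and the use of the imaginary part of the energy to improve rates, are taken from \cite{Ng-Survey}. We write the problem as a triangular system made of \eqref{eq-lim} and two Cauchy problems in $S$. For Theorem~\ref{thm1} i) we solve this system approximately; trial fields were used earlier for anomalous resonance in \cite{KLSW}. The main new ingredient for the negative results is Lemma~\ref{lem-runge}, a Runge type approximation with almost optimal growth on $B_{r_2}$ and $B_{r_3}$. We reduce it to the plane, where H\"ormander's weighted $L^2$ method \cite{Hormander} applies.

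\medskip
Section~\ref{sect-pos} contains the proof of Theorem~\ref{thm1} i). Theorem~\ref{thm2} and the rest of Theorem~\ref{thm1} are proved in Section~\ref{sect-neg}. Theorems~\ref{thm3} and~\ref{thm4} are stated and proved in Section~\ref{sect-large}.

\section{Proof of Theorem~\ref{thm1} i)}\label{sect-pos}

In what follows $\delta>0$ is small, $C$ and $c$ are positive constants independent of $\delta$, and $\|\cdot\|$ is the norm of $H^1(\Omega)$. All forms are bilinear. A \emph{Helmholtz solution} is an $H^1$ solution of $\Delta w+k^2w=0$.

\subsection{Reflections and stability}\label{sect-refl}

For an open set $O$, put $q_O(v,v')=\int_O(\nabla v\cdot\nabla v'-k^2vv')$. Put also
\[
p(v,v')=\int_{B_{r_*}}\big((\hat A-I)\nabla v\cdot\nabla v'-k^2(\hat\Sigma-1)vv'\big),\qquad \hat q=q_\Omega+p,
\]
and
\[
b_\delta(v,v')=\int_\Omega s_\delta\big(A\nabla v\cdot\nabla v'-k^2\Sigma vv'\big)=b_0(v,v')+i\delta\,\ell(v,v').
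\]
Define $\cL_\delta:H^1_0(\Omega)\to H^{-1}(\Omega)$ by $\cL_\delta v=b_\delta(v,\cdot)$. Equations \eqref{eq-delta} and \eqref{eq-lim} read $\cL_\delta u_\delta=-f$ and $\hat q(u,\cdot)=-f$.

Let $Y$ and $Z$ be the subspaces of $H^1(S)$ consisting of the functions which vanish on $\partial B_{r_2}$ and on $\partial B_{r_3}$ respectively. We extend elements of $Y$ by zero to $B_{r_2}$, and elements of $Z$ by zero outside $B_{r_3}$. Given $v\in H^1_0(\Omega)$, let $v_1=v\circ F^{-1}$ in $S$ and $v_2=v(\cdot/m)$ in $B_{r_3}$. Then $v_1=v$ on $\partial B_{r_2}$ and $v_1=v_2$ on $\partial B_{r_3}$. The \emph{components} of $v$ are
\[
V=\left\{\begin{array}{cl}v&\mbox{in }\Omega\setminus B_{r_3},\\ v-v_1+v_2&\mbox{in }S,\\ v_2&\mbox{in }B_{r_2},\end{array}\right.
\qquad y=v-v_1\in Y,\qquad z=v_2-v_1\in Z.
\]
The map $v\mapsto(V,y,z)$ is an isomorphism from $H^1_0(\Omega)$ onto $H^1_0(\Omega)\times Y\times Z$, with inverse determined by
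\[
v=V-z\mbox{ in }\Omega\setminus B_{r_2},\qquad v_1=V-y-z\mbox{ in }S,\qquad v_2=V-y\mbox{ in }B_{r_3}.
\]
A change of variables gives
\[
b_0(v,v')=q_{\Omega\setminus\bar B_{r_2}}(v,v')-q_S(v_1,v_1')+q_{B_{r_3}}(v_2,v_2')+p(v_2,v_2').
\]
Expanding in components, we obtain the basic identity
\begin{equation}\label{fold}
b_0(v,v')=q_\Omega(V,V')-q_S(y,z')-q_S(z,y')+p(V-y,V'-y').
\end{equation}

\begin{lemma}\label{lem-stab}
For small $\delta>0$, $\cL_\delta$ is an isomorphism. If $\cL_\delta v=\phi$, then
\begin{equation}\label{stab}
\delta\|v\|^2\le C|\operatorname{Im}\phi(\bar v)|+C\delta\|\phi\|_{H^{-1}}^2\qquad\mbox{and}\qquad \|v\|\le C\delta^{-1}\|\phi\|_{H^{-1}}.
\end{equation}
\end{lemma}

\begin{proof}
We first check that $\cL_0$ is injective. Let $\cL_0v=0$. By \eqref{fold}, $q_S(y,\cdot)=0$ on $Z$. Thus $y$ is a Helmholtz solution in $B_{r_3}$ which vanishes in $B_{r_2}$, so $y=0$. Next $\hat q(V,\cdot)=0$, so $V=0$ by \eqref{WP}. Finally $q_S(z,\cdot)=0$ on $Y$, so $z=0$ by unique continuation from the exterior of $B_{r_3}$.

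We claim that
\begin{equation}\label{coer}
\|v\|^2\le C\big(|\ell(v,\bar v)|+\|\cL_0v\|_{H^{-1}}^2\big)\quad\mbox{for all }v\in H^1_0(\Omega).
\end{equation}
Otherwise there are $v_n$ with $\|v_n\|=1$, $\ell(v_n,\bar v_n)\to0$, and $\cL_0v_n\to0$. By injectivity, $v_n\to0$ weakly in $H^1$, hence strongly in $L^2$. But
\[
\int_\Omega\big(A\nabla v_n\cdot\nabla\bar v_n-k^2\Sigma|v_n|^2\big)=(b_0+2\ell)(v_n,\bar v_n)\to0,
\]
so $\|v_n\|\to0$, a contradiction.

If $\cL_\delta v=\phi$, then $\delta\ell(v,\bar v)=\operatorname{Im}\phi(\bar v)$ and $\|\cL_0v\|_{H^{-1}}\le\|\phi\|_{H^{-1}}+C\delta\|v\|$. Hence \eqref{coer} yields \eqref{stab}. So $\cL_\delta$ is injective with closed range, and it is onto because $b_\delta$ is symmetric.
\end{proof}

\subsection{Approximate solutions of the two Cauchy problems}

\begin{lemma}\label{lem-cauchy}
Let $r_2\le r\le r'\le r_3$, $\theta=\theta(r)$, and $\theta'=\theta(r')$.
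\begin{enumerate}
\item[a)] Assume $r<r_3$, and let $g\in Y^*$ satisfy $|g(y')|\le M\|y'\|_{H^1(B_r)}$ on $Y$. There is $z\in Z$ such that
\[
\delta^{\theta}\|z\|_{H^1(S)}+\delta^{\theta-1}\|q_S(z,\cdot)-g\|_{Y^*}+\delta^{\theta-\theta'}\|z\|_{H^1(S\setminus B_{r'})}\le CM.
\]
\item[b)] Assume $r'>r_2$, and let $g\in Z^*$ satisfy $|g(z')|\le M\|z'\|_{H^1(S\setminus B_{r'})}$ on $Z$. There is $y\in Y$ such that
\[
\delta^{1-\theta'}\|y\|_{H^1(S)}+\delta^{-\theta'}\|q_S(y,\cdot)-g\|_{Z^*}+\delta^{\theta-\theta'}\|y\|_{H^1(B_r)}\le CM.
\]
\end{enumerate}
The functions $z$ and $y$ depend linearly on $g$. For fixed $g$, the left hand sides tend to $0$ as $\delta\to0$.
\end{lemma}

\begin{proof}
We prove a); for b), exchange the roles of the two boundary spheres. If $r=r_2$, then $g=0$, so assume $r>r_2$. The decomposition according to the degree $n$ of spherical harmonics is orthogonal for $q_S$ and for the $H^1$ norms on annuli. Thus $g=\sum g_n$, where $g_n$ acts on functions of degree $n$ and satisfies the hypothesis with a constant $M_n$ such that $\sum M_n^2\le M^2$.

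Let $w$ be a Helmholtz solution of degree $n$ in $S$ which vanishes on $\partial B_{r_3}$. For fixed $s\in[r_2,r_3)$ and large $n$, we have
\begin{equation}\label{growth}
c\,(r_3/s)^n\|\partial_rw\|_{H^{-1/2}(\partial B_{r_3})}\le\|w\|_{H^1(S\setminus B_s)}\le C\,(r_3/s)^n\|\partial_rw\|_{H^{-1/2}(\partial B_{r_3})}.
\end{equation}
Indeed, $w$ is the product of a spherical harmonic and $|x|^{1-d/2}W(t)$, where $t=\ln(r_3/|x|)$ and
\[
W''=(\nu^2-k^2|x|^2)W,\qquad W(0)=0,\qquad W'(0)=1,\qquad \nu=n+d/2-1.
\]
Put $\nu_-=(\nu^2-k^2r_3^2)^{1/2}=n+O(1)$. By comparison, $\sinh(\nu_-t)/\nu_-\le W\le\sinh(\nu t)/\nu$ and $\cosh(\nu_-t)\le W'\le\cosh(\nu t)$. Integration in $t$ gives \eqref{growth}.

Fix $n_0$ such that, for $n\ge n_0$, \eqref{growth} holds for the radii used below and $q_S$ is uniformly coercive on functions of degree $n$. For such $n$, let $z_n^D\in H^1_0(S)$, of degree $n$, solve $q_S(z_n^D,\cdot)=g_n$ on $H^1_0(S)$. Then $\|z_n^D\|_{H^1(S)}\le CM_n$. In $S\setminus B_r$, $z_n^D$ coincides with a Helmholtz solution $w_n$ in $S$ which vanishes on $\partial B_{r_3}$, and
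\[
q_S(z_n^D,y')-g_n(y')=\int_{\partial B_{r_3}}y'\,\partial_rw_n=q_S(w_n,y')\quad\mbox{for }y'\in Y.
\]
Hence $z_n^C=z_n^D-w_n$ vanishes outside $B_r$ and satisfies $q_S(z_n^C,\cdot)=g_n$ on $Y$. By \eqref{growth},
\begin{gather*}
\|z_n^C\|_{H^1(S)}\le CM_n(r/r_2)^n,\qquad \|q_S(z_n^D,\cdot)-g_n\|_{Y^*}\le CM_n(r/r_3)^n,\\
\|z_n^D\|_{H^1(S\setminus B_{r'})}\le CM_n(r/r')^n.
\end{gather*}
For the finitely many $n<n_0$, a function $z_n^C$ with the same properties is obtained by solving the radial equation inward from $\partial B_{r_3}$ with zero Cauchy data.

Define $N$ by $\rho^{-N}=\delta$, and take $z=\sum_{n\le N}z_n^C+\sum_{n>N}z_n^D$. The estimate follows by orthogonality. The contribution of each fixed degree to its left hand side tends to $0$, so the last assertion follows by dominated convergence.
\end{proof}

Writing $g(y)=q_S(y,z)+\big(g-q_S(z,\cdot)\big)(y)$ and taking the supremum over $g$ in a), we get the three spheres inequality
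\begin{equation}\label{3S}
\|y\|_{H^1(B_r)}\le C\delta^{-\theta(r)}\big(\|q_S(y,\cdot)\|_{Z^*}+\delta\|y\|_{H^1(S)}\big)\quad\mbox{for }y\in Y,\ r_2\le r<r_3.
\end{equation}

\subsection{Completion of the proof}

Enlarging $r_0$ if necessary, we may assume $r_*\ge r_2$. Set $\theta_*=\theta(r_*)$ and
\[
\mu=\max\{\theta_*,1-\theta(R)\},\qquad \mu'=\max\{\theta_*,1-\theta(R')\},
\]
so that $\gamma=1-\mu-\mu'$. Let $\cF_R$ be the set of $\phi\in H^{-1}(\Omega)$ such that $|\phi(v)|\le\|v\|_{H^1(\Omega\setminus B_R)}$ for all $v\in H^1_0(\Omega)$. Let $\phi\in\cF_R$, and let $\cL_\delta u_\delta=\phi$ and $\hat q(u,\cdot)=\phi$. The theorem concerns $\phi=-f$ with $\|f\|_{L^2}\le1$. Since $\phi$ only sees values outside $B_R$, we have $\phi(v')=\phi(V')-\phi(z')$. By \eqref{fold},
\begin{multline}\label{tri}
b_0(v,v')-\phi(v')=\big[\hat q(V,V')-p(y,V')-\phi(V')\big]\\-\big[q_S(y,z')-\phi(z')\big]-\big[q_S(z,y')+p(V-y,y')\big].
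\end{multline}
We choose the components of $v$ one after another.

First, let $y$ be given by Lemma~\ref{lem-cauchy} b) with $g=\phi$ and $(r,r')=(r_*,R)$. Next, let $V$ solve $\hat q(V,\cdot)=\phi+p(y,\cdot)$. Then
\[
\|V-u\|\le C\|y\|_{H^1(B_{r_*})}\le C\delta^{\theta(R)-\theta_*}\le C.
\]
Finally, let $z$ be given by Lemma~\ref{lem-cauchy} a) with $g=-p(V-y,\cdot)$ and $(r,r')=(r_*,R')$; here $M\le C$. Recall that $v=V-z$ outside $B_{r_2}$. From \eqref{tri} and Lemma~\ref{lem-cauchy} we obtain
\begin{equation}\label{quasi1}
\delta\|v\|+\|\cL_\delta v-\phi\|_{H^{-1}}\le C\delta^{1-\mu}
\end{equation}
and
\begin{equation}\label{quasi2}
\|v-u\|_{H^1(\Omega\setminus B_{R'})}\le C\big(\delta^{\theta(R)-\theta_*}+\delta^{\theta(R')-\theta_*}\big)\le C\delta^\gamma.
\end{equation}
By \eqref{quasi1} and Lemma~\ref{lem-stab}, $\|u_\delta\|\le C\delta^{-\mu}$.

Now let $\phi'\in\cF_{R'}$ and $\cL_\delta u_\delta'=\phi'$. The same construction, with $R$ and $R'$ exchanged, gives $\|u_\delta'\|\le C\delta^{-\mu'}$. By the symmetry of $b_\delta$,
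\begin{equation}\label{pair}
|\phi'(u_\delta-v)|=|b_\delta(u_\delta-v,u_\delta')|\le C\delta^{-\mu'}\|\phi-\cL_\delta v\|_{H^{-1}}\le C\delta^\gamma.
\end{equation}
Taking the supremum over $\phi'$ and using \eqref{quasi2}, we obtain \eqref{rate}.

It remains to prove convergence when $\gamma=0$. In this case $\mu=1-\mu'>0$, because $R'>r_2$. Fix $\phi$. By the last assertion of Lemma~\ref{lem-cauchy}, all the bounds on $y$ hold with $o(\cdot)$ in place of $O(\cdot)$. In particular $V\to u$, and $p(V-y,\cdot)\to p(u,\cdot)$ in the dual of $H^1(B_{r_*})$. By linearity, the bounds on $z$ also hold with $o(\cdot)$. Since $\delta\|V\|=o(\delta^{1-\mu})$, so do \eqref{quasi1}, \eqref{quasi2}, and \eqref{pair}, the last one uniformly in $\phi'$. This completes the proof.\hfill$\Box$

\begin{remark}\rm
One may also put the loss in the principal part only, replacing $k^2s_\delta\Sigma$ by $k^2s_0\Sigma$ in \eqref{eq-delta}. This changes $\ell$ by a term of order zero. All the results and proofs of this paper remain valid.
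\end{remark}

\section{Proofs of Theorem~\ref{thm2} and of Theorem~\ref{thm1} ii), iii)}\label{sect-neg}

\subsection{Estimates for an arbitrary object}

From now on $f$ vanishes in $B_{r_3}$, and $(U,y,z)$ denote the components of $u_\delta$. Thus $U=u_\delta$ outside $B_{r_3}$. Let $g=p(U-y,\cdot)$, a functional on $H^1(B_{r_3})$ of norm at most $C\|u_\delta\|$. By \eqref{fold},
\begin{equation}\label{eqU}
\|q_\Omega(U,\cdot)+g+f\|_{H^{-1}(\Omega)}\le C\delta\|u_\delta\|
\end{equation}
and
\begin{equation}\label{eqyz}
\|q_S(y,\cdot)\|_{Z^*}+\|q_S(z,\cdot)+g\|_{Y^*}\le C\delta\|u_\delta\|.
\end{equation}
Since $\int f\bar u=-\hat q(u,\bar u)$ is real, Lemma~\ref{lem-stab} gives
\begin{equation}\label{energy}
\delta\|u_\delta\|^2\le C\Big|\int_\Omega f\,\overline{(u_\delta-u)}\Big|+C\delta\|f\|_{L^2}^2.
\end{equation}
The same holds with $u^0$ in place of $u$ in the setting of Theorem~\ref{thm2}.

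\begin{lemma}\label{lem-g}
For every Helmholtz solution $w$ in $B_{r_3}$,
\[
|g(w)|\le C\|u_\delta\|\big(\|w\|_{H^1(B_{r_2})}+\delta\|w\|_{H^1(B_{r_3})}\big).
\]
\end{lemma}

\begin{proof}
Let $\tilde w\in H^1(B_{r_3})$ extend $w|_{B_{r_2}}$, with norm at most $C\|w\|_{H^1(B_{r_2})}$. Then $w-\tilde w\in Y$, and \eqref{eqyz} gives
\[
g(w)=g(\tilde w)+q_S(z,\tilde w)-q_S(z,w)+O\big(\delta\|u_\delta\|\,\|w\|_{H^1(B_{r_3})}\big).
\]
Extend $z$ to $\tilde z\in H^1_0(B_{r_3})$, with norm at most $C\|u_\delta\|$. Then $q_S(z,w)=-q_{B_{r_2}}(\tilde z,w)$. Hence each of the first three terms on the right is bounded by $C\|u_\delta\|\,\|w\|_{H^1(B_{r_2})}$.
\end{proof}

\subsection{An approximation lemma}

In the plane, let $\bar\partial=(\partial_1+i\partial_2)/2$ and $\partial=(\partial_1-i\partial_2)/2$. For smooth real $\psi$ and $\phi\in C_c^\infty$, integration by parts gives the classical identity (see \cite[Chapter IV]{Hormander})
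\begin{equation}\label{carleman}
\int|\bar\partial\phi|^2e^{2\psi}=\int|\partial\phi+2\phi\,\partial\psi|^2e^{2\psi}+\frac12\int\Delta\psi\,|\phi|^2e^{2\psi}.
\end{equation}
Let $\varphi$ be smooth and subharmonic in $\mR^2$, and let $\psi=\varphi+(k^2+1)|\xi|^2/8$, where $\xi$ is the variable in $\mR^2$. Applying \eqref{carleman} to $\partial\phi$ and to $\bar\phi$, we get $\|e^\psi\Delta\phi\|_{L^2}\ge(k^2+1)\|e^\psi\phi\|_{L^2}$. Hence $\|e^\psi\phi\|_{L^2}\le\|e^\psi(\Delta+k^2)\phi\|_{L^2}$. By the Hahn--Banach theorem, for every $G\in L^2(O)$ on a disc $O$ there is $v$ such that
\begin{equation}\label{solve}
\Delta v+k^2v=G\mbox{ in }O,\qquad\|e^{-\varphi}v\|_{L^2(O)}\le C\|e^{-\varphi}G\|_{L^2(O)},
\end{equation}
where $C$ depends only on $k$ and $O$.

\begin{lemma}\label{lem-runge}
Let $d\ge2$, $x_0\in S$, $\theta_0=\theta(|x_0|)$, and $\tau>0$. There are $\eps,C>0$ with the following property. For every $\delta\in(0,1)$ and every Helmholtz solution $h$ in $B_{r_3}$ with $\|h\|_{H^1(B_{r_3})}\le1$, there is a Helmholtz solution $w$ in $B_{r_3}$ such that
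\begin{equation}\label{runge}
\|w-h\|_{H^1(B(x_0,\eps))}\le C\delta,\qquad\|w\|_{H^1(B_{r_2})}\le C\delta^{\theta_0-\tau},\qquad\|w\|_{H^1(B_{r_3})}\le C\delta^{\theta_0-\tau-1}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $x_0=(|x_0|,0,\dots,0)$. Write $x=(x_1,x')$ and $\xi_0=(|x_0|,0)\in\mR^2$.

\medskip\noindent\emph{Step 1: Reduction to the plane.} We claim that, for some $\kappa_0\in(0,1)$ and $C$ independent of $h$,
\begin{equation}\label{planes}
h(x)=\sum_jc_jW_j(x_1,\omega_j\cdot x')\mbox{ in }B(x_0,\kappa_0),\qquad\sum_j|c_j|\le C.
\end{equation}
Here the $\omega_j$ are unit vectors of $\mR^{d-1}$, and the $W_j$ are planar Helmholtz solutions with $|W_j|\le1$ in the disc $|\xi-\xi_0|<\kappa_0$.

By the interior analyticity estimates, the Taylor coefficients of order $n$ of $h(|x_0|,x')$ and $\partial_1h(|x_0|,x')$ at $x'=0$ are bounded by $C_0^{n+1}$, with $C_0$ independent of $h$. The polarization formula
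\[
x_{i_1}\cdots x_{i_n}=\frac1{2^nn!}\sum_{\epsilon\in\{\pm1\}^n}\epsilon_1\cdots\epsilon_n\big(\epsilon_1x_{i_1}+\dots+\epsilon_nx_{i_n}\big)^n
\]
writes a monomial of degree $n$ in $x'$ as a combination of powers $(\omega\cdot x')^n$ with $|\omega|=1$. The absolute values of the coefficients sum to at most $n^n/n!\le e^n$. So the part of degree $n$ of each of the two Cauchy data is such a combination, with sum at most $C_0(deC_0)^n$. The functions
\[
P_n(t,s)=\sum_{j\ge0}\frac{t^{2j}}{(2j)!}(-\partial_s^2-k^2)^js^n\qquad\mbox{and}\qquad Q_n(t,s)=\int_0^tP_n(t',s)\,dt'
\]
solve the planar Helmholtz equation with Cauchy data $(s^n,0)$ and $(0,s^n)$ on $\{t=0\}$. Since $\binom{i+l}{i}/(2i+2l)!\le1/\big((2i)!(2l)!\big)$, we have
\[
|P_n(t,s)|\le\cosh(kt)\,(|t|+|s|)^n.
\]
Choose $\kappa_0<1/(4deC_0)$ with $B(x_0,\kappa_0)\subset S$. The corresponding combination of the functions $P_n$ and $Q_n$, evaluated at $(x_1-|x_0|,\omega\cdot x')$, converges uniformly in $B(x_0,\kappa_0)$. Its sum solves the Helmholtz equation and has the Cauchy data of $h$, so it equals $h$ by analyticity. After normalizing the terms we obtain \eqref{planes}.

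\medskip\noindent\emph{Step 2: The planar problem.} Let $W$ be one of the $W_j$. Let $\kappa<\kappa_0$ satisfy $r_2+2\kappa<|x_0|$, and let $\eta>0$ and $\eps<\kappa/4$. These parameters will be chosen below. Let $\chi$ be a smooth function supported in $\{|\xi-\xi_0|<\kappa\}$ and equal to $1$ for $|\xi-\xi_0|\le\kappa/2$. Define $N$ by $\rho^{-N}=\delta$, and set
\[
\varphi(\xi)=\frac N2\ln(|\xi|^2+\kappa^2)+\frac{\eta N}2\ln(|\xi-\xi_0|^2+\eps^2).
\]
This function is subharmonic. Let $v$ be given by \eqref{solve} in $O=\{|\xi|<r_3+2\}$, with $G=(\Delta+k^2)(\chi W)$. Then $\widetilde W=\chi W-v$ solves the Helmholtz equation in $O$. We have $\|G\|_{L^2}\le C$, and $G$ is supported in $\{\kappa/2\le|\xi-\xi_0|\le\kappa\}$, where $e^{\varphi/N}\ge(|x_0|-\kappa)(\kappa/2)^\eta$. Hence, for $r=r_2$ and $r=r_3$,
\begin{align*}
\|v\|_{L^2(|\xi|<r+\kappa)}&\le C\Big[\frac{r+2\kappa}{|x_0|-\kappa}\Big(\frac{4r_3+4}{\kappa}\Big)^\eta\Big]^N,\\
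\|v\|_{L^2(|\xi-\xi_0|<2\eps)}&\le C\Big[\frac{|x_0|+2\kappa}{|x_0|-\kappa}\Big(\frac{6\eps}{\kappa}\Big)^\eta\Big]^N.
\end{align*}
Choose $\kappa$, and then $\eta$, so small that the first bracket is at most $\rho^\tau r/|x_0|$ for both values of $r$. Then choose $\eps$ so small that the second bracket is at most $1/\rho$. Note that $(r_2/|x_0|)^N=\delta^{\theta_0}$, that $(r_3/|x_0|)^N=\delta^{\theta_0-1}$, and that $\chi=0$ for $|\xi|<r_2+\kappa$. By interior estimates, $\widetilde W$ and $W$ satisfy the planar version of \eqref{runge} with $C^1$ norms in place of $H^1$ norms.

\medskip
The map $x\mapsto(x_1,\omega_j\cdot x')$ sends $B_r$ into $\{|\xi|<r\}$ and $B(x_0,\eps)$ into $\{|\xi-\xi_0|<\eps\}$. Therefore $w(x)=\sum_jc_j\widetilde W_j(x_1,\omega_j\cdot x')$ satisfies \eqref{runge}.
\end{proof}

Let $x_0$, $\tau$, and $\eps$ be as in Lemma~\ref{lem-runge}, and assume that $(\hat A,\hat\Sigma)=(I,1)$ outside $B(x_0,\eps)$. Writing $g(h)=g(w)+g(h-w)$ and using Lemma~\ref{lem-g}, we obtain
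\begin{equation}\label{key}
|g(h)|\le C\delta^{\theta_0-\tau}\|u_\delta\|\,\|h\|_{H^1(B_{r_3})}\quad\mbox{for all Helmholtz solutions $h$ in $B_{r_3}$}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm2}}

Choose $\tau>0$ such that $\gamma=2(\theta_0-\tau)-1$, and take $\eps$ from Lemma~\ref{lem-runge}. Given $\phi\in\cF_{r_3}$, let $h\in H^1_0(\Omega)$ solve $q_\Omega(h,\cdot)=\phi$. Then $\|h\|\le C$, and $h$ is a Helmholtz solution in $B_{r_3}$. By \eqref{eqU},
\[
\phi(u_\delta-u^0)=q_\Omega(U-u^0,h)=-g(h)+O(\delta\|u_\delta\|).
\]
Hence \eqref{key} gives
\[
\|u_\delta-u^0\|_{H^1(\Omega\setminus B_{r_3})}\le C\delta^{\theta_0-\tau}\|u_\delta\|.
\]
Inserting this in \eqref{energy}, with $u^0$ in place of $u$, we find $\|u_\delta\|\le C\delta^{\theta_0-\tau-1}\|f\|_{L^2}$. The conclusion follows from the last two inequalities.\hfill$\Box$

\subsection{Proof of Theorem~\ref{thm1} ii) and iii)}

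Let $r_2<|x_0|<r_*$ and $0<\tau<\theta_0$. Take $\eps$ from Lemma~\ref{lem-runge}, so small that $B=B(x_0,\eps)\subset B_{r_*}$. Consider the object defined by $\hat A=(1+t1_B)I$ and $\hat\Sigma=1$, where $t>0$ is small.

This object satisfies \eqref{WP}. Otherwise there are normalized solutions $v_t$ of the homogeneous problem along a sequence $t\to0$. A subsequence converges weakly to some $v\ne0$ with $q_\Omega(v,\cdot)=0$. Testing the equation of $v_t$ with $\bar v$ gives $\int_B\nabla v_t\cdot\nabla\bar v=0$, so $\nabla v=0$ in $B$. By analyticity $v$ is constant in $\Omega$, hence zero, a contradiction.

We next choose the source. Let $h_0=\cos(kx_1)$ if $k>0$, and $h_0=x_1$ if $k=0$. Fix $R_0>r_3$ such that $B_{R_0}\subset\Omega$ and $k^2$ is not a Dirichlet eigenvalue of $B_{R_0}$. Let $h_t$ solve $\dive(\hat A\nabla h_t)+k^2h_t=0$ in $B_{R_0}$ with $h_t=h_0$ on $\partial B_{R_0}$. Then $h_t\to h_0$ in $H^1$ as $t\to0$. Let $\chi\in C_c^\infty(B_{R_0})$ equal $1$ near $\bar B_{r_3}$, and put
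\[
u=\chi h_t,\qquad h=\chi h_0,\qquad f=\dive(\hat A\nabla u)+k^2u.
\]
Then $f$ is smooth and vanishes in $B_{r_3}$. Moreover $p(u,h)=t\int_B|\nabla h_0|^2+o(t)$. We fix $t$ so small that $p(u,h)\ne0$.

Suppose that $u_\delta\to u$ weakly in $H^1(\Omega\setminus B_{r_3})$. By \eqref{energy}, $\delta\|u_\delta\|\to0$. Since $\Delta h+k^2h=0$ in $B_{r_3}$, we have $q_\Omega(U,h)\to q_\Omega(u,h)$. It follows from \eqref{eqU} that
\[
g(h)\to-q_\Omega(u,h)-\int_\Omega fh=p(u,h)\ne0.
\]
By \eqref{key}, $\|u_\delta\|\ge c\delta^{\tau-\theta_0}$. Then \eqref{energy} yields, for small $\delta$,
\begin{equation}\label{lower}
\|u_\delta-u\|_{L^2(\Omega\setminus B_{r_3})}\ge c\delta^{1-2(\theta_0-\tau)}.
\end{equation}
If $r_*>r_c$, choose $x_0$ and $\tau$ with $\theta_0-\tau>1/2$. Then \eqref{lower} contradicts the weak convergence, which proves iii). If $r_*\le r_c$, the convergence holds by i). Taking $|x_0|$ close to $r_*$ and $\tau$ small in \eqref{lower} proves ii).\hfill$\Box$

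\section{Objects which exceed the critical radius}\label{sect-large}

In this section $r_0\le r_1$ is arbitrary, and $f\in L^2(\Omega)$ is fixed and vanishes in $B_{r_3}$. Constants may depend on $f$. We assume that $(\hat A,\hat\Sigma)=(I,1)$ outside a Lipschitz open set $D\subset B_{r_3}$, so that the object itself occupies $m^{-1}D$.

\begin{theorem}\label{thm3}
Let $d\ge2$ and $k\ge0$. Assume that every connected component of $D$ meets $B_{r_c}$. Assume also that, for some $c>0$ and some compact set $K\subset D$,
\[
\mbox{either}\quad\hat A-I\ge cI\mbox{ in }D\setminus K,\qquad\mbox{or}\quad\hat A-I\le-cI\mbox{ in }D\setminus K.
\]
Then $u_\delta\to u$ strongly in $H^1(\Omega\setminus B_{r_3})$.
\end{theorem}

Nothing more is required of the object inside $K$. In particular one can take $r_0=r_1$ and $D=B_{r_3}$. Thus the shell alone, as in \cite{NMM,RP}, magnifies every object filling its core whose contrast has a sign near the boundary.

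\medskip
In the two dimensional quasistatic regime we can also treat components which do not meet $B_{r_c}$. Define, in $B_{r_3}$,
\[
H=\sup\Big\{\varphi\mbox{ subharmonic in }B_{r_3}\,:\ \varphi\le\tfrac12\mbox{ in }B_{r_3},\ \ \varphi\le-\tfrac12\mbox{ in }B_{r_2},\ \ \varphi\le0\mbox{ in }D\Big\}.
\]
The constraints are imposed on open sets, so the upper semicontinuous regularization of $H$ satisfies them too. Hence $H$ is subharmonic and belongs to the family. By the maximum principle, on each component of $D$ either $H<0$ or $H\equiv0$. Let $D'$ be the union of the components on which $H<0$.

\begin{theorem}\label{thm4}
Let $d=2$ and $k=0$. Let $D$ be a finite union of smooth simply connected domains whose closures are disjoint and contained in $B_{r_3}$. Assume that, for some $c>0$, either $\hat A-I\ge cI$ in $D$ or $\hat A-I\le-cI$ in $D$. Then $u_\delta\to u'$ strongly in $H^1(\Omega\setminus B_{r_3})$, where $u'\in H^1_0(\Omega)$ solves
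\[
\dive(A'\nabla u')=f\mbox{ in }\Omega,\qquad A'=\hat A\mbox{ in }D',\qquad A'=I\mbox{ outside }D'.
\]
\end{theorem}

Thus the inclusions on which $H<0$ are magnified, and the others are cloaked. In the limit, no inclusion is partially cloaked. The criterion depends only on the geometry. It is analogous to the one of Pritsker and Varga \cite{PV} for approximation by weighted polynomials.

\subsection{An estimate for the field acting on the object}

By \eqref{eqyz}, $\|\Delta y+k^2y\|_{H^{-1}(B_{r_3})}\le C\delta\|u_\delta\|$. Extending this distribution with compact support and convolving it with a fundamental solution, we find a Helmholtz solution $\ty$ in $B_{r_3}$ with $\|\ty-y\|_{H^1(B_{r_3})}\le C\delta\|u_\delta\|$. By \eqref{3S} and \eqref{eqyz},
\begin{equation}\label{ty}
\|\ty\|_{H^1(B_r)}\le C\delta^{1-\theta(r)}\|u_\delta\|\quad\mbox{for }r_2\le r\le r_3.
\end{equation}
Let $w\in H^1_0(\Omega)$ solve $\hat q(w,\cdot)=p(\ty,\cdot)$, and set $T=p(\ty-w,\bar\ty)$. Since $p(w,\bar\ty)=\hat q(w,\bar w)$, we have the two expressions
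\begin{equation}\label{T}
T=p(\ty,\bar\ty)-\hat q(w,\bar w)=p(\ty-w,\overline{\ty-w})+q_\Omega(w,\bar w),
\end{equation}
familiar from monotonicity estimates in inverse problems (see, e.g., \cite{KSS}).

\begin{lemma}\label{lem-T}
We have
\[
\|U-u-w\|\le C\delta\|u_\delta\|\qquad\mbox{and}\qquad\delta\|u_\delta\|^2+|T|\le C\big(|p(u,\bar\ty)|+\delta\big).
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eqU} and \eqref{WP}. Since $\int f\bar w=-\hat q(u,\bar w)=-p(u,\bar\ty)$, it follows from \eqref{energy} that
\[
\delta\|u_\delta\|^2\le C\big(|p(u,\bar\ty)|+\delta\|u_\delta\|+\delta\big).
\]
The term $\delta\|u_\delta\|$ can be absorbed. Next,
\[
g(\bar\ty)=p(U-y,\bar\ty)=p(u,\bar\ty)-T+O(\delta\|u_\delta\|^2),
\]
while $|g(\bar\ty)|\le C\delta\|u_\delta\|^2$ by Lemma~\ref{lem-g} and \eqref{ty}. This gives the bound on $T$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm3}}

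Let $M=\|\ty\|_{H^1(D)}$. In $D$, the function $\ty$ solves the Helmholtz equation, and $\ty-w$ solves \eqref{eq-lim} with zero right hand side. For either of these functions $v$, Caccioppoli's inequality gives $\|\nabla v\|_{L^2(K)}\le C\|v\|_{L^2(D)}$. Hence
\[
\pm p(v,\bar v)\ge c\|\nabla v\|_{L^2(D)}^2-C\|v\|_{L^2(D)}^2,
\]
where $\pm$ is the sign of the contrast in $D\setminus K$. We use the first expression in \eqref{T} if this sign is negative, and the second if it is positive. In both cases,
\begin{equation}\label{garding}
M^2\le C\big(|T|+\|\ty\|_{L^2(D)}^2+\|w\|_{L^2(\Omega)}^2\big).
\end{equation}

We claim that $M\to0$. Suppose that $M\ge c$ along a sequence $\delta\to0$. By Lemma~\ref{lem-T}, $\delta\|u_\delta\|^2\le CM^2$. So \eqref{ty} gives
\[
\|\ty/M\|_{H^1(B_r)}\le C\delta^{1/2-\theta(r)}\to0\quad\mbox{for }r_2\le r<r_c.
\]
Any weak limit of $\ty/M$ in $H^1(D)$ is therefore a Helmholtz solution which vanishes in $D\cap B_{r_c}$. It vanishes in $D$, because every component of $D$ meets $B_{r_c}$. Thus $\ty/M$ and $w/M$ tend to $0$ weakly in $H^1$ and strongly in $L^2$. Then $|T|=o(M)$ by Lemma~\ref{lem-T}, and \eqref{garding} gives $M^2=o(M^2)$, a contradiction.

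Hence $M\to0$, so $w\to0$ in $H^1_0(\Omega)$. By Lemma~\ref{lem-T}, $\delta\|u_\delta\|\to0$ and $U\to u$ in $H^1_0(\Omega)$.\hfill$\Box$

\subsection{Proof of Theorem~\ref{thm4}}

\noindent\emph{Step 1: Bounds.} Let now $M=\|\nabla\ty\|_{L^2(D)}$. Since $k=0$, \eqref{T} gives $|T|\ge cM^2$, and $|p(u,\bar\ty)|\le CM$. By Lemma~\ref{lem-T},
\begin{equation}\label{bounds}
M\le C,\qquad\|U\|\le C,\qquad\|u_\delta\|\le C\delta^{-1/2}.
\end{equation}
Thus $P_\delta=(\hat A-I)\nabla(U-y)$ is bounded in $L^2$ and vanishes outside $D$, and $g(v)=\int P_\delta\cdot\nabla v$. Take any sequence $\delta\to0$ along which $U\to U_0$ weakly in $H^1_0(\Omega)$ and $P_\delta\to P$ weakly in $L^2$. By \eqref{eqU},
\begin{equation}\label{limit}
\Delta U_0+\dive P=f\mbox{ in }\Omega.
\end{equation}
Moreover $\Delta(U-U_0)+\dive(P_\delta-P)\to0$ in $H^{-1}(\Omega)$. Caccioppoli's inequality, applied away from $\bar D$, shows that $u_\delta\to U_0$ strongly in $H^1(\Omega\setminus B_{r_3})$. It suffices to prove that $U_0=u'$ outside $B_{r_3}$. Put $\lambda=\ln(1/\delta)$.

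\medskip\noindent\emph{Step 2: The magnified inclusions.} Let $\Phi_\delta$ be either of the holomorphic functions $\partial\ty$ and $\partial\bar\ty$. By \eqref{ty} and \eqref{bounds}, its $L^2$ norms on $B_{r_3}$, $B_{r_2}$, and $D$ are at most $Ce^{\lambda/2}$, $Ce^{-\lambda/2}$, and $C$ respectively. By the mean value property, the same bounds hold pointwise on compact subsets of these sets. The upper semicontinuous regularization of $\limsup\lambda^{-1}\ln|\Phi_\delta|$ is subharmonic or identically $-\infty$ \cite[Section 3.4]{Ransford}, and it satisfies the constraints in the definition of $H$. It is thus at most $H$. Hence $\Phi_\delta\to0$ pointwise in $D'$, and $\nabla y\to0$ weakly in $L^2(D')$. We conclude that
\begin{equation}\label{Pprime}
P=(\hat A-I)\nabla U_0\mbox{ in }D'.
\end{equation}

\medskip\noindent\emph{Step 3: The function $H$ near the other inclusions.} We have $-1/2\le H\le\theta(|x|)-1/2$, the upper bound being the three circles theorem. Since $\max\{-1/2,\,1/2+C\ln(|x|/r_3)\}$ satisfies the constraints for large $C$, $H$ tends to $1/2$ on $\partial B_{r_3}$. By Poisson modification on small discs, $H$ is harmonic in $S\setminus\bar D$.

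Let $E$ be a component of $D$ on which $H\equiv0$. Then $E\cap B_{r_c}=\emptyset$, so $\bar E\subset S$. A planar domain is not thin at its boundary points \cite[Section 3.8]{Ransford}, so $H=0$ on $\bar E$. Near $\bar E$, the measure $\Delta H$ is carried by $\partial E$, and the restriction of $H$ to $\partial E$ is continuous. By the continuity principle \cite[Section 3.1]{Ransford}, $H$ is continuous near $\bar E$. It is therefore smooth up to $\partial E$ from outside. Thus, near $\bar E$,
\[
\Delta H=\partial_\nu H\,ds|_{\partial E},\qquad\partial_\nu H\ge0,
\]
where $\nu$ is the normal pointing out of $E$ and the derivative is taken from outside.

We claim that $\partial_\nu H>0$ almost everywhere on $\partial E$. Otherwise the holomorphic function $\partial H$ has zero boundary values on a set of positive length. By Privalov's uniqueness theorem \cite[Chapter 6]{Pommerenke}, $H$ then vanishes on the component of $S\setminus\bar D$ adjacent to $\partial E$. Since $\mR^2\setminus\bar D$ is connected, the closure of this component meets $\partial S$, where $H$ tends to $\pm1/2$. This is a contradiction.

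Apply \eqref{carleman} with $\psi$ equal to $\lambda$ times a mollification of $H$. On the right hand side, keep only the first integral over a compact subset of $E$ and the second over a neighborhood of $\partial E$. Passing to the limit, we obtain
\begin{equation}\label{carlH}
\int_E|\partial\phi|^2+\frac\lambda2\int_{\partial E}\partial_\nu H\,|\phi|^2\,ds\le\int_{B_{r_3}}|\bar\partial\phi|^2e^{2\lambda H}
\end{equation}
for $\phi\in C_c^\infty(B_{r_3})$. By density, this holds for all $\phi\in H^1_0(B_{r_3})$.

\medskip\noindent\emph{Step 4: The cloaked inclusions.} Identify the vector field $\operatorname{Re}P_\delta$ with the complex function $\Pi_\delta=\operatorname{Re}P_{\delta,1}+i\operatorname{Re}P_{\delta,2}$. Let $G\in L^2(B_{r_3})$ be holomorphic, and let $v$ be its primitive vanishing at $0$. Then $2\int\Pi_\delta G=g(v)+\overline{g(\bar v)}$. By Lemma~\ref{lem-g}, \eqref{bounds}, and Poincar\'e's inequality,
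\[
\Big|\int\Pi_\delta G\Big|\le C\big(e^{\lambda/2}\|G\|_{L^2(B_{r_2})}+e^{-\lambda/2}\|G\|_{L^2(B_{r_3})}\big).
\]
The Hahn--Banach theorem provides functions $Q_\delta$, supported in $\bar B_{r_2}$, and $Q_\delta'$ such that
\[
\|Q_\delta\|_{L^2}\le Ce^{\lambda/2},\qquad\|Q_\delta'\|_{L^2(B_{r_3})}\le Ce^{-\lambda/2},\qquad\int_{B_{r_3}}(\Pi_\delta-Q_\delta-Q_\delta')G=0
\]
for all such $G$. The space $\bar\partial H^1_0(B_{r_3})$ is closed in $L^2$, and by Weyl's lemma its annihilator consists of the holomorphic functions. Hence
\[
\Pi_\delta-Q_\delta-Q_\delta'=\bar\partial\phi_\delta\quad\mbox{for some }\phi_\delta\in H^1_0(B_{r_3}).
\]
The three constraints on $H$ give $\|e^{\lambda H}\bar\partial\phi_\delta\|_{L^2}\le C$.

Let $E$ be as in Step 3. By \eqref{carlH}, $\nabla\phi_\delta$ is bounded in $L^2(E)$ and $\int_{\partial E}\partial_\nu H|\phi_\delta|^2\to0$. So $\phi_\delta$ is bounded in $H^1(E)$, and a subsequence converges weakly to some $\phi$. Since $\partial_\nu H>0$ almost everywhere, $\phi\in H^1_0(E)$. In $E$ we have $Q_\delta=0$ and $Q_\delta'\to0$, so $\bar\partial\phi=\operatorname{Re}P_1+i\operatorname{Re}P_2$ there. Extending $\phi$ by zero, we get
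\[
\dive(1_E\operatorname{Re}P)=\tfrac12\Delta\operatorname{Re}\phi\mbox{ in }\Omega.
\]
The same argument applies to $\operatorname{Im}P$. Summing over the components $E$ of $D\setminus D'$, we find $\zeta\in H^1_0(D\setminus D')$ such that $\dive(1_{D\setminus D'}P)=\Delta\zeta$.

By \eqref{limit} and \eqref{Pprime}, $\dive\big(A'\nabla(U_0+\zeta)\big)=f$. Hence $U_0+\zeta=u'$, and $U_0=u'$ outside $B_{r_3}$.\hfill$\Box$

\begin{remark}\rm
For a single inclusion with $\bar D\subset S$, the criterion is explicit. Let $H_D$ be the harmonic function in $S\setminus\bar D$ with the values $-1/2$, $0$, and $1/2$ on $\partial B_{r_2}$, $\partial D$, and $\partial B_{r_3}$. If $\partial_\nu H_D\ge0$ on $\partial D$, then $H_D$, extended by constants, belongs to the family defining $H$, so $H\equiv0$ in $D$. Conversely, if $H\equiv0$ in $D$, then $H=H_D$ in $S\setminus\bar D$ by Step 3, so $\partial_\nu H_D\ge0$. The inclusion is therefore cloaked if $\partial_\nu H_D\ge0$ on $\partial D$, and magnified otherwise.
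\end{remark}

\begin{remark}\rm
We do not know a complete classification of individual objects, in the spirit of Theorem~\ref{thm4}, when $d\ge3$, when $k>0$, or when the contrast changes sign. The optimality of the exponent in \eqref{rate} has been proved only for $R=R'=r_3$.
\end{remark}

\end{document}
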